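\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\Pyt}{\mathfrak P}
\newcommand{\cc}{\mathbf c}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Free topological groups over stratifiable spaces and $\mathfrak P_0$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the free topological group $F(X)$ over any stratifiable space $X$, in particular over any metrizable space, is stratifiable. This is the non-abelian counterpart of a theorem of Sipacheva from 1993. We also prove that $F(X)$ is a $\Pyt_0$-space whenever $X$ is. Both theorems hold for the free linear topological space $V(X)$ as well. This answers two questions of Banakh, with no sequentiality assumption. The proofs rest on a description of the neighborhoods of the unit of $F(X)$ in which membership is read off the reduced word.
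\end{abstract}
\maketitle

This paper concerns the question of which generalized metric properties pass from a space $X$ to its free topological group $F(X)$. Metrizability passes only when $X$ is discrete. Our principal result (Theorem~\ref{t:strat}) is that stratifiability always passes. The abelian case is due to Sipacheva \cite{S93}; as far as we know, the non-abelian case has remained open even for metrizable $X$. The same method solves the problem of Banakh \cite[Problem 3.14]{B}, who asked whether the free topological group and the free linear topological space over a (sequential) $\Pyt_0$-space are $\Pyt_0$-spaces. Both answers are affirmative for all $\Pyt_0$-spaces.

Section~\ref{s1} contains the definitions and an account of earlier work. In Section~\ref{s2} we describe the topology of $F(X)$ by trees of open covers. Section~\ref{s3} compares the topology of a stratifiable space with a suitable weaker metric. These two tools are combined in Section~\ref{s4} to prove the principal result. Section~\ref{s5} treats free groups over $\Pyt_0$-spaces, and Section~\ref{s6} proves both theorems for free linear topological spaces.

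\section{Stratifiable spaces, $\Pyt_0$-spaces and free objects}\label{s1}

All spaces are Tychonoff. Neighborhoods need not be open, and covers are indexed families. We write $\IN=\{1,2,\dots\}$ and $\w=\{0\}\cup\IN$. A set {\em accumulates} at a point if it has infinite intersection with every neighborhood of that point.

\begin{definition}
A family $\mathcal N$ of subsets of $X$ is a {\em Pytkeev network at} $x$ if, for every neighborhood $O$ of $x$, the family $\{N\in\mathcal N:N\subset O\}$ has a member containing $x$ and, for each set $A$ accumulating at $x$, a member containing infinitely many points of $A$. A space $X$ is
\begin{itemize}
\item a {\em $\Pyt_0$-space} if some countable family is a Pytkeev network at all points of $X$;
\item {\em stratifiable} if one can assign to each open set $U$ closed sets $U_n\subset U$, $n\in\IN$, whose interiors cover $U$, in such a way that $U\subset U'$ implies $U_n\subset U'_n$.
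\end{itemize}
\end{definition}

By $F(X)$, $A(X)$, $V(X)$ and $L(X)$ we denote the free topological group, the free abelian topological group, the free real linear topological space and the free locally convex space over $X$, in the sense of Markov. Each contains $X$ as a subspace. The topology of $F(X)$ is the finest group topology, Hausdorff or not, for which the inclusion of $X$ is continuous. The same holds for $V(X)$ and linear topologies.

\begin{remark}
Stratifiable spaces are due to Ceder \cite{C} and Borges \cite{Bo}; see \cite[\S5]{G84}. The functor $F$ is known to preserve the larger class of paracompact $\sigma$-spaces (Arhangel'skii; see \cite[\S7.6]{AT}), and also the class of $\aleph_0$-spaces \cite{AOP}. Sipacheva proved that $A(X)$ and $L(X)$ are stratifiable for stratifiable $X$ \cite{S93}, \cite{S03}.

The class of $\Pyt_0$-spaces was introduced in \cite{B}. That paper contains Leiderman's theorem that $A(X)$ and $L(X)$ are $\Pyt_0$-spaces for sequential $\Pyt_0$-spaces $X$. It also notes that $F(X)$ and $V(X)$ are $\Pyt_0$-spaces for submetrizable $k_\w$-spaces $X$. Lin, Ravsky and Zhang \cite{LRZ} showed that the free group over a $\Pyt_0$-space is a countable union of $\Pyt_0$-subspaces. For $\sigma$-compact metrizable spaces Banakh's problem can be solved by means of $\w^\w$-bases \cite{B2}, \cite{BL}. That method reaches no other separable metrizable space $X$, since $F(X)$ and $V(X)$ then have no $\w^\w$-base \cite{BL}.
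\end{remark}

We shall use the following facts.
\begin{itemize}
\item[(F1)] Both classes are hereditary. Stratifiable spaces are paracompact \cite{C}. The $\Pyt_0$-spaces are Lindel\"of, hence paracompact too. Every open cover $(O_s)$ of a paracompact space can be shrunk to a point-finite open cover $(O'_s)$, $O'_s\subset O_s$, and is refined by the open unit balls of a continuous pseudometric.
\item[(F2)] (Gruenhage \cite{G76}, Junnila \cite{J}.) A stratifiable space has closure-preserving families $\E_1\subset\E_2\subset\cdots$ of closed sets whose union contains a neighborhood base at every point.
\item[(F3)] Suppose that each point $h$ of a space $Y$ has neighborhoods $G(n,h)$, $n\in\IN$, with the following property: for each $p\in Y$ and each neighborhood $U$ of $p$ there are $n$ and a neighborhood $U'$ of $p$ such that $G(n,h)\cap U'\ne\emptyset$ implies $h\in U$. Then $Y$ is stratifiable. (Put $U_n=Y\setminus\bigcup_{h\notin U}\Int G(n,h)$.)
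\item[(F4)] (\cite[\S4]{B}.) A topological group is a $\Pyt_0$-space if it has a countable network and a countable Pytkeev network at the unit.
\end{itemize}
If $X$ has a countable network, then so do $F(X)$ and $V(X)$, being countable unions of continuous images of finite powers of $X$ or of $\IR\times X$.

\section{Neighborhoods of the unit in free topological groups}\label{s2}

A {\em word} is a finite string of letters $x^{\pm1}$, $x\in X$. It need not be reduced, and it also denotes the element of $F(X)$ that it represents. We write $|a|$ for the length of a word $a$ and $\supp a$ for the set of points occurring in it. Graphs may have loops and multiple edges.

A {\em gauge} on $X$ is a symmetric function $c:X\times X\to[0,\infty)$ such that, for every $x$, the function $c(x,\cdot)$ vanishes at $x$ and is continuous at $x$. No triangle inequality is required. For a family $\cc=(c_a)$ of gauges indexed by all words, let $W(\cc)$ be the set of all finite products
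\begin{equation}\label{e:fact}
\prod_{i\in I}a_iu_iv_i^{-1}a_i^{-1}\qquad(a_i\text{ words},\ u_i,v_i\in X)
\end{equation}
with $\sum_{i\in I}c_{a_i}(u_i,v_i)<1$. Operations on families are performed termwise, and a single gauge stands for a constant family.

\begin{lemma}\label{l:W}
Each $W(\cc)$ is a symmetric neighborhood of the unit $e$ in $F(X)$, and $W(2\cc)W(2\cc')\subset W(\min\{\cc,\cc'\})$.
\end{lemma}

\begin{proof}
The symmetry and the inclusion are clear. Also $W(\cc+\cc')\subset W(\cc)\cap W(\cc')$, and $bW(\cc')b^{-1}\subset W(\cc)$ if $c'_a=c_{ba}$. So these sets form a neighborhood base at $e$ for a group topology. For fixed $x\in X$ we have $yx^{-1}\in W(\cc)$ for all $y$ near $x$. Thus the inclusion of $X$ is continuous for this topology, which is therefore coarser than that of $F(X)$.
\end{proof}

The points in \eqref{e:fact} may all disappear on cancellation. We aim at a description that involves only the letters which survive.

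\begin{definition}
A {\em scheme} on a word is a partition of its positions into pairs, called {\em arcs}, such that the two letters of each arc have opposite exponents and there are no arcs $\{i,j\}$, $\{i',j'\}$ with $i<i'<j<j'$. The arc $\{i,j\}$ {\em encloses} $\{i',j'\}$ if $i<i'<j'<j$. For an arc $\gamma$ we denote by
\begin{itemize}
\item $x_\gamma,y_\gamma\in X$ the points at its left and right ends;
\item $|\gamma|$ its {\em depth}, which is one more than the number of arcs enclosing it;
\item $\gamma^-$ the innermost arc enclosing it, if $|\gamma|>1$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:pic}
Suppose that a word $w$ represents the product \eqref{e:fact}. Then there are a scheme on $w$ and, for its arcs $\gamma$, pairwise disjoint sets $I_\gamma\subset I$ and finite sets $Q_\gamma\subset X$ such that
\begin{itemize}
\item[(S1)] $Q_\gamma$ contains $x_\gamma,y_\gamma$ and is the vertex set of a connected graph with edges $\{u_i,v_i\}$, $i\in I_\gamma$;
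\item[(S2)] if $i\in I_\gamma$, then $|a_i|\ge|\gamma|-1$, and $\supp a_i$ meets $Q_\beta$ for every arc $\beta$ enclosing $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Omega$ be the word consisting of $w^{-1}$ followed by the {\em blocks} $a_iu_iv_i^{-1}a_i^{-1}$. It represents $e$, so we can fix a way of cancelling it completely. Join two positions of $\Omega$ by a {\em lower edge} if they cancel each other. Join them by an {\em upper edge} if they lie in one block and are symmetric about its middle. The upper edge joining $u_i$ to $v_i^{-1}$ is the {\em middle edge} of the $i$th block. Every edge joins letters with opposite exponents, and every edge other than a middle one joins two occurrences of the same point.

The positions of $w^{-1}$, which we identify with those of $w$, have degree one. All others have degree two. So the positions of $w$ are joined in pairs $\gamma$ by disjoint paths $\Pi_\gamma$. These pairs will be the arcs. Each path alternates between lower and upper edges, beginning and ending with a lower one, so its ends have opposite exponents. Let $Q_\gamma$ be the set of points occurring on $\Pi_\gamma$, and let $I_\gamma$ index the middle edges on $\Pi_\gamma$. Then (S1) holds.

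Suppose that we replace the point at each position by an element of some group, keeping the exponents, so that the ends of each lower edge receive equal elements. Then $\Omega$ still evaluates to the unit. So does any block in which the ends of each upper edge receive equal elements.

First substitute a separate free generator for each component of the graph. All blocks become trivial, and hence so does $w$. A complete cancellation of the resulting word has no crossings and pairs equal generators. So the pairs $\gamma$ form a scheme.

Now let $\beta$ enclose $\gamma$ and let $i\in I_\gamma$. Cut $\Pi_\gamma$ at the middle edge of the $i$th block. In the free group on $\xi,\eta,\zeta$, substitute $\xi$ and $\eta$ along the two halves of $\Pi_\gamma$, substitute $\zeta$ along $\Pi_\beta$, and substitute the unit elsewhere. All blocks except the $i$th become trivial, while $w$ becomes a reduced word of the form $\zeta^{\e}\xi^{\delta}\eta^{-\delta}\zeta^{-\e}$. Hence $\zeta$ occurs in the $i$th block. The middle edge of this block is on $\Pi_\gamma$, so $\Pi_\beta$ contains another upper edge of it and thus a position of $a_i$. Since the paths are disjoint, (S2) follows.
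\end{proof}

Given gauges $c_{a,m}$ indexed by words $a$ and numbers $m\in\w$, we define the {\em associated family} $\cc$ by
$$c_a=\sup_{m\in\w}2^{-m}\min\{1,c_{a,m}\}.$$
These functions are again gauges.

\begin{lemma}\label{l:rank}
Let $\cc$ be associated with $(c_{a,m})$ and let a word $w$ represent an element of $W(\cc)$. Then there are a factorization \eqref{e:fact} of $w$, data as in Lemma~\ref{l:pic}, and numbers $m_\gamma\in\w$ such that $\sum_\gamma2^{-m_\gamma}3^{-|\gamma|}<1$ and
\begin{itemize}
\item[(S3)] $m_\beta\le m_\gamma$ whenever $\beta$ encloses $\gamma$;
\item[(S4)] $\sum_{i\in I_\gamma}c_{a_i,m}(u_i,v_i)<1$ for all $m\le m_\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:pic} to a factorization witnessing $w\in W(\cc)$. Choose positive numbers $\kappa_\gamma\ge\sum_{i\in I_\gamma}c_{a_i}(u_i,v_i)$ with sum $\kappa<1$. Let $K_\gamma$ be the sum of these numbers over $\gamma$ and all arcs that it encloses. Define $m_\gamma\in\w$ by $K_\gamma<2^{-m_\gamma}\le2K_\gamma$. Then (S3) holds. For $m\le m_\gamma$ we have $\sum_{i\in I_\gamma}\min\{1,c_{a_i,m}(u_i,v_i)\}\le2^mK_\gamma<1$, which gives (S4). Finally, $\sum_{|\gamma|=k}K_\gamma\le\kappa$ for each $k$, so $\sum_\gamma2^{-m_\gamma}3^{-|\gamma|}\le2\kappa\sum_{k\ge1}3^{-k}=\kappa$.
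\end{proof}

\begin{definition}
A {\em cover tree} on $X$ is a rooted tree $T$, whose nodes $s$ have finite heights $|s|$ (the root has height $0$), such that
\begin{itemize}
\item each node $s$ other than the root carries an open set $O_s\subset X$ and a {\em rank} $m_s\in\w$;
\item for all $t\in T$ and $m\in\w$ the family $\U_{t,m}=(O_s)_{s\in T(t,m)}$ covers $X$, where $T(t,m)$ is the set of immediate successors of $t$ of rank $m$.
\end{itemize}
The tree is {\em point-finite} if all the covers $\U_{t,m}$ are point-finite.

A {\em $T$-parsing} of a word is a scheme on it together with nodes $t_\gamma$ such that $t_\gamma$ is an immediate successor of $t_{\gamma^-}$ and $x_\gamma,y_\gamma\in O_{t_\gamma}$ for every arc $\gamma$. Here $t_{\gamma^-}$ means the root if $|\gamma|=1$. The {\em price} of the parsing is $\sum_\gamma\pi(t_\gamma)$, where $\pi(s)=2^{-m_s}3^{-|s|}$. By $U(T)$ we denote the set of elements of $F(X)$ whose {\em reduced} word has a $T$-parsing of price less than $1$.
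\end{definition}

For a word $a$ and $m\in\w$, let $T[a,m]$ be the set of nodes $t$ such that $|t|\le|a|$ and every non-root node $s$ on the path from the root to $t$ (including $t$) satisfies $m_s\le m$ and $O_s\cap\supp a\ne\emptyset$. This set contains the root, and it is finite if $T$ is point-finite.

\begin{lemma}\label{l:small}
Let $X$ be paracompact, $U$ a neighborhood of $e$ in $F(X)$, and $C>0$. There is a point-finite cover tree $T$, countable if $X$ is Lindel\"of, such that every word with a $T$-parsing of price less than $C$ represents an element of $U$.
\end{lemma}

\begin{proof}
Take a continuous prenorm $\|\cdot\|$ on $F(X)$, that is, a continuous symmetric subadditive function vanishing at $e$, with $\{g:\|g\|<C\}\subset U$ (see \cite[\S3.3]{AT}). We construct $T$ by induction on height and attach a point $z_s\in X$ to each non-root node.

Let $t$ be a node, and let $t_1,\dots,t_k$ be the non-root nodes on the path from the root to $t$. Consider the finite set $\Lambda_t=\{z_{t_1}^{\e_1}\cdots z_{t_k}^{\e_k}:\e_j=\pm1\}$, which is $\{e\}$ for the root. For $m\in\w$ and $z\in X$ the set
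$$O(z)=\{x\in X:\|bx^\e z^{-\e}b^{-1}\|<2^{-m-1}3^{-k-1}\text{ for all }b\in\Lambda_t,\ \e=\pm1\}$$
is an open neighborhood of $z$. Let $\U_{t,m}$ be a point-finite open cover refining these sets, countable if $X$ is Lindel\"of. Choose the points $z_s$ so that $O_s\subset O(z_s)$.

Consider a parsed word. For an arc $\gamma$ let $\e_\gamma$ be the exponent at its left end and $w_\gamma$ the subword that it spans. Let $b_\gamma\in\Lambda_{t_{\gamma^-}}$ be the product of the letters $z_{t_\beta}^{\e_\beta}$ over the arcs $\beta$ enclosing $\gamma$, starting with the outermost. Writing $w_\gamma=x^\e uy^{-\e}$, $b=b_\gamma$ and $z=z_{t_\gamma}$, we get
$$bw_\gamma b^{-1}=(bx^\e z^{-\e}b^{-1})\cdot(bz^\e)u(bz^\e)^{-1}\cdot(by^\e z^{-\e}b^{-1})^{-1}.$$
The two outer factors contribute at most $\pi(t_\gamma)$ to the prenorm. The middle factor is the product of the elements $b_\beta w_\beta b_\beta^{-1}$ with $\beta^-=\gamma$. By induction, $\|b_\gamma w_\gamma b_\gamma^{-1}\|$ is at most the total price of $\gamma$ and the arcs that it encloses. Summing over the arcs of depth $1$ shows that the prenorm of the word is at most the price of the parsing.
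\end{proof}

\begin{theorem}\label{t:base}
For a paracompact space $X$, the sets $U(T)$, where $T$ runs over all cover trees on $X$, form a neighborhood base at the unit of $F(X)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:small} it remains to show that $U(T)$ is a neighborhood of $e$. Shrinking the sets $O_s$, we may assume that $T$ is point-finite. Choose continuous pseudometrics $\rho_{t,m}$ whose open unit balls refine $\U_{t,m}$. Let $\cc$ be associated with the gauges $c_{a,m}=\sum_{t\in T[a,m]}\rho_{t,m}$. We show that $W(\cc)\subset U(T)$.

Apply Lemma~\ref{l:rank} to the reduced word of an element of $W(\cc)$. It suffices to choose nodes $t_\gamma\in T(t_{\gamma^-},m_\gamma)$ with $Q_\gamma\subset O_{t_\gamma}$. Suppose that this has been done for the arcs enclosing $\gamma$, and put $t=t_{\gamma^-}$. By (S2) and (S3), $t\in T[a_i,m_\gamma]$ for every $i\in I_\gamma$. By (S1) and (S4), the set $Q_\gamma$ lies in the open unit $\rho_{t,m_\gamma}$-ball about $x_\gamma$. Hence it lies in a member of $\U_{t,m_\gamma}$.
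\end{proof}

\begin{remark}
The sets $W(\cc)$ are a variant of the neighborhoods described by Tkachenko and by Pestov; see the survey \cite{S05}. Schemes go back to Graev's extension of pseudometrics \cite{Gr}. Sipacheva \cite{S00} used them with costs that depend on the enclosing letters, and her construction is the closest predecessor of Theorem~\ref{t:base}; see also \cite{U}. The graph in Lemma~\ref{l:pic} is a form of the pictures of combinatorial group theory.
\end{remark}

\section{Weaker metrics on stratifiable spaces}\label{s3}

In this section $X$ is stratifiable. Topological terms refer to the topology of $X$ unless a metric is mentioned. The first lemma is a quantitative form of the known cometrizability of stratifiable spaces; compare \cite{O} and \cite{GR}.

\begin{lemma}\label{l:d}
There are a continuous metric $d$ on $X$ and functions $\lambda_k:X\to\IN$, $k\in\IN$, with $k\le\lambda_k\le\lambda_{k+1}$, such that every open set $U$ is covered by the interiors of the sets
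$$U[k]=X\setminus\bigcup_{z\notin U}B\bigl(z,1/\lambda_k(z)\bigr),\qquad k\in\IN.$$
Here $B(z,r)$ denotes the open $d$-ball.
\end{lemma}

\begin{proof}
Take the families $\E_k$ from (F2) and put $g_k(z)=X\setminus\bigcup\{E\in\E_k:z\notin E\}$. These open neighborhoods of $z$ decrease with $k$ and have intersection $\{z\}$. Moreover, $y\in g_k(z)$ implies $g_k(y)\subset g_k(z)$. Choose continuous pseudometrics $d_j\le1$ whose open unit balls refine $(g_j(y))_{y\in X}$, and put $d=\sum_j2^{-j}d_j$.

Given $k$ and $z$, find $j\ge k$ and $E\in\E_j$ with $z\in E\subset g_k(z)$. The ball $B(z,2^{-j})$ lies in some $g_j(y)$. Since $g_j(y)$ meets $E$, we have $y\in E\subset g_k(z)$. Hence $B(z,2^{-j})\subset g_k(y)\subset g_k(z)$. It follows that $d$ is a metric, and that we can choose the functions $\lambda_k$ with $B(z,1/\lambda_k(z))\subset g_k(z)$. Then $U[k]$ contains every member of $\E_k$ that lies in $U$.
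\end{proof}

We fix $d$ and $\lambda_k$ from now on. The sets $U[k]$ are $d$-closed subsets of $U$, and they increase with $k$ and with $U$. The next lemma is an instance of Kelly's bitopological Urysohn lemma \cite{K}.

\begin{lemma}\label{l:ury}
If a $d$-closed set $A$ lies in an open set $G$, then there is a continuous function $f:X\to[0,1]$ that is lower semicontinuous for $d$, vanishes on $A$, and equals $1$ outside $G$.
\end{lemma}

\begin{proof}
The set $A'=\bigcup_k\{x\in G[k]:d(x,A)\le1/k\}$ satisfies $A\subset\Int A'\subset A'\subset G$. It is $d$-closed, because each point outside $A$ has a $d$-neighborhood meeting only finitely many terms of the union. Iterating this insertion, we obtain $d$-closed sets $A_q$, for dyadic $q\in(0,1)$, such that $A\subset A_q\subset\Int A_r\subset A_r\subset G$ for $q<r$. Put $f(x)=\inf(\{1\}\cup\{q:x\in A_q\})$. For $r\le1$ the set $\{f<r\}=\bigcup_{q<r}\Int A_q$ is open. For $0\le r<1$ the set $\{f\le r\}=\bigcap_{q>r}A_q$ is $d$-closed, and hence closed.
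\end{proof}

Let $\rho$ be a gauge and $L\in\IN$. A non-empty finite set $Q\subset X$ is {\em $(\rho,L)$-short} if it is the vertex set of a connected graph for which the sum of $\min\{\rho(u,v),L\,d(u,v)\}$ over all edges $\{u,v\}$ is less than $1$.

Since $d$ may be much weaker than the topology of $X$, a short set need not lie in a member of a given open cover. The following proposition gives a substitute. It is essential that $d$ and $\lambda_k$ do not depend on the cover.

\begin{proposition}\label{p:key}
For every point-finite open cover $(O_\alpha)$ of $X$ there are a gauge $\rho$ and a function $\nu:X\to\IN$ such that, for all positive integers $N\le L$, every $(\rho,L)$-short set $Q$ satisfies at least one of the following conditions:
\begin{itemize}
\item[(a)] some $O_\alpha$ contains the set $\{z\in Q:\nu(z)\le N\text{ or }\lambda_N(z)\le L\}$;
\item[(b)] $\nu>N$ on $Q$, and the $d$-diameter of $Q$ is less than $1/N$.
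\end{itemize}
\end{proposition}

\begin{proof}
Put $G_{\alpha,k}=\Int O_\alpha[k]$ and $A_{\alpha,k}=G_{\alpha,k}[k]$. By monotonicity and two applications of Lemma~\ref{l:d}, the sets $A_{\alpha,k}$ cover $X$. Let $f_{\alpha,k}$ be given by Lemma~\ref{l:ury} for $A_{\alpha,k}\subset G_{\alpha,k}$. For $L\in\IN$ put
$$f^L_{\alpha,k}(x)=\inf_{y\in X}\bigl(f_{\alpha,k}(y)+L\,d(x,y)\bigr).$$
This function is $L$-Lipschitz for $d$, and $0\le f^L_{\alpha,k}\le f_{\alpha,k}$. If $z\notin O_\alpha$, then $f_{\alpha,k}=1$ on $B(z,1/\lambda_k(z))$. Therefore
\begin{equation}\label{e:one}
f^L_{\alpha,k}(z)=1\quad\text{whenever $z\notin O_\alpha$ and $\lambda_k(z)\le L$.}
\end{equation}

\begin{claim}
For each $k$ the family $\{f^L_{\alpha,k}\}_{\alpha,L}$ is equicontinuous.
\end{claim}

\begin{proof}
Fix $p\in X$ and $\e\in(0,1)$. By point-finiteness, all but finitely many of the functions $f_{\alpha,k}$ equal $1$ on $B(p,1/\lambda_k(p))$. The others are continuous and lower semicontinuous for $d$. So there are $\delta>0$ and a neighborhood $O\subset B(p,\e\delta)$ of $p$ such that every $f=f_{\alpha,k}$ satisfies $f\ge f(p)-\e$ on $B(p,2\delta)$ and $f\le f(p)+\e$ on $O$.

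Let $x\in O$. If $L\ge1/\delta$, then $L\,d(x,y)\ge1$ for all $y\notin B(p,2\delta)$, and hence $|f^L(x)-f(p)|\le\e$. If $L<1/\delta$, then $|f^L(x)-f^L(p)|\le\e$ by the Lipschitz condition. In both cases the oscillation of $f^L$ on $O$ is at most $2\e$.
\end{proof}

Thus the formula
$$\sigma_k(x,y)=k\,d(x,y)+\sup_{j\le k}\,\sup_{\alpha,L}\,|f^L_{\alpha,j}(x)-f^L_{\alpha,j}(y)|$$
defines an increasing sequence of continuous pseudometrics. Let $k(x)$ be the least $k$ with $x\in\bigcup_\alpha A_{\alpha,k}$. Put
$$\rho(x,y)=\sigma_{\min\{k(x),k(y)\}}(x,y),\qquad\nu(x)=\lambda_{k(x)}(x).$$
Then $\rho$ is a gauge, because $\rho(x,\cdot)\le\sigma_{k(x)}(x,\cdot)$.

Let $N\le L$ and let $Q$ be $(\rho,L)$-short. Choose $q\in Q$ for which $j=k(q)$ is least, and choose $\alpha$ with $q\in A_{\alpha,j}$. Then $\rho\ge\sigma_j$ on $Q\times Q$. If $j>N$, then $\nu\ge j>N$ on $Q$ and $\min\{\rho,Ld\}\ge Nd$ on $Q\times Q$, so (b) holds.

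Suppose that $j\le N$. The function $f^L_{\alpha,j}$ vanishes at $q$ and changes by at most $\min\{\rho,Ld\}$ along each edge. So it is less than $1$ on $Q$. For $z\in Q$ we have $\lambda_j(z)\le\min\{\nu(z),\lambda_N(z)\}$. Hence every point $z$ of the set in (a) satisfies $\lambda_j(z)\le L$, and belongs to $O_\alpha$ by \eqref{e:one}.
\end{proof}

\section{Detecting stratifiable spaces among free topological groups}\label{s4}

\begin{theorem}\label{t:strat}
The free topological group over a stratifiable space is stratifiable.
\end{theorem}

\begin{proof}
Let $X$ be stratifiable, with $d$ and $\lambda_k$ as in Section~\ref{s3}. We verify (F3).

Let $n\in\IN$ and let $h\in F(X)$ be a reduced word. Put $D=n+|h|$. Starting from $L_D$, choose integers $L_0\ge L_1\ge\dots\ge L_D\ge n$ such that
\begin{align}
d(x,y)&\ge1/L_D&&\text{for all distinct }x,y\in\supp h,\label{e:sep}\\
\lambda_{L_k}(z)&\le L_{k-1}&&\text{for all }z\in\supp h\text{ and }1\le k\le D.\label{e:scale}
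\end{align}
These integers depend only on $n$ and $h$. The pair $L_k\le L_{k-1}$ will serve the arcs of depth $k$. Define
$$G(n,h)=h\,W(2L_0d).$$

Now fix $p\in F(X)$ and a neighborhood $U$ of $e$. Let $b$ be the reduced word of $p^{-1}$. Take a point-finite cover tree $T$ from Lemma~\ref{l:small} for $U$ and $C=|b|+1$. Proposition~\ref{p:key}, applied to $\U_{t,m}$, gives a gauge $\rho_{t,m}$ and a function $\nu_{t,m}$. For every word $a$ and $m\in\w$ put
\begin{align*}
N(a,m)&=\max\bigl(\{1\}\cup\{\nu_{t,m'}(z):t\in T[a,m],\ m'\le m,\ z\in\supp a\}\bigr),\\
c_{a,m}&=N(a,m)\,d+\sum_{t\in T[a,m]}\rho_{t,m}.
\end{align*}
Let $\cc$ be the associated family and let $n=\max\{|b|,N(b,0)\}$. We shall prove that
$$G(n,h)\cap p\,W(2\cc)\ne\emptyset\quad\text{implies}\quad h\in pU.$$

Assume that the intersection is non-empty. Let $\cc'$ be associated with the gauges $c'_{a,m}=\min\{c_{a,m},L_0d\}$. Since $\cc'\le\min\{\cc,L_0d\}$, Lemma~\ref{l:W} gives
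$$p^{-1}h\in W(2\cc)W(2L_0d)\subset W(\cc').$$
Apply Lemma~\ref{l:rank} to $\cc'$ and to the concatenation $w=bh$, without reducing it. All depths are at most $|w|\le D$.

Call an arc {\em initial} if its left end lies in the subword $b$. There are at most $|b|$ initial arcs, and any arc enclosing an initial arc is initial. Replace $m_\gamma$ by $0$ for all initial arcs. Conditions (S3) and (S4) remain true, and now
\begin{equation}\label{e:price}
\sum_\gamma2^{-m_\gamma}3^{-|\gamma|}<|b|+1.
\end{equation}

\begin{claim}\label{cl:main}
There are nodes $t_\gamma\in T(t_{\gamma^-},m_\gamma)$ such that each $O_{t_\gamma}$ contains $x_\gamma$, $y_\gamma$ and all points $z\in Q_\gamma$ with $\nu_{t_{\gamma^-},m_\gamma}(z)\le L_{|\gamma|}$.
\end{claim}

\begin{proof}
We use induction on the depth $k=|\gamma|$. Let $\gamma_1,\dots,\gamma_{k-1}$ be the arcs enclosing $\gamma$, with $|\gamma_j|=j$. Write $t_0$ for the root, $t_j=t_{\gamma_j}$, $t=t_{k-1}$ and $m=m_\gamma$.

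First we show that
\begin{equation}\label{e:dom}
c'_{a_i,m}\ge\min\{\rho_{t,m},L_{k-1}d\}\quad\text{for every }i\in I_\gamma.
\end{equation}
Since $L_0\ge L_{k-1}$, this holds if $N(a_i,m)\ge L_{k-1}$, and it also holds if $t\in T[a_i,m]$. So assume that $N(a_i,m)<L_{k-1}$. We prove by induction on $j$ that $t_j\in T[a_i,m]$ for $0\le j\le k-1$. This is true for the root. Let $1\le j\le k-1$ and $t_{j-1}\in T[a_i,m]$. By (S2) there is a point $z\in Q_{\gamma_j}\cap\supp a_i$, and $j\le|a_i|$. By (S3), $m_{\gamma_j}\le m$. Therefore
$$\nu_{t_{j-1},m_{\gamma_j}}(z)\le N(a_i,m)<L_{k-1}\le L_j.$$
The claim for $\gamma_j$ gives $z\in O_{t_j}$, so $t_j\in T[a_i,m]$. This proves \eqref{e:dom}.

By (S1), (S4) and \eqref{e:dom}, the set $Q_\gamma$ is $(\rho_{t,m},L_{k-1})$-short.

Next let $z$ be the point at one of the two ends of $\gamma$. If this end lies in the subword $h$, then $\lambda_{L_k}(z)\le L_{k-1}$ by \eqref{e:scale}. If it lies in $b$, then $\gamma$ and all the $\gamma_j$ are initial. In that case $m=m_{\gamma_j}=0$, $k\le|b|$, and $x_{\gamma_j}\in O_{t_j}\cap\supp b$ for all $j$. Hence $t\in T[b,0]$ and
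\begin{equation}\label{e:init}
\nu_{t,m}(z)\le N(b,0)\le n\le L_k.
\end{equation}

Now apply Proposition~\ref{p:key} to $\U_{t,m}$ and $Q_\gamma$ with $N=L_k$ and $L=L_{k-1}$. In case (a) we obtain the required node $t_\gamma$. In case (b), both ends of $\gamma$ lie in $h$ by \eqref{e:init}, and $d(x_\gamma,y_\gamma)<1/L_k\le1/L_D$. So $x_\gamma=y_\gamma$ by \eqref{e:sep}. Moreover, no point $z\in Q_\gamma$ satisfies $\nu_{t,m}(z)\le L_k$. Thus any $t_\gamma\in T(t,m)$ with $x_\gamma\in O_{t_\gamma}$ will do.
\end{proof}

By Claim~\ref{cl:main} and \eqref{e:price}, the word $w$ has a $T$-parsing of price less than $|b|+1$. The choice of $T$ gives $p^{-1}h\in U$.
\end{proof}

\begin{corollary}
The free topological group over a metrizable space has a $\sigma$-closure-preserving base.
\end{corollary}

\begin{proof}
The set $F_n$ of elements of length at most $n$ is closed in $F(X)$, and $F_n\setminus F_{n-1}$ embeds in $(X\oplus X)^n$ \cite[Chapter 7]{AT}. Open sets in the stratifiable space $F(X)$ are $F_\sigma$. So $F(X)$ is a countable union of closed metrizable subspaces. By \cite{G80}, a stratifiable space with this property has a $\sigma$-closure-preserving base.
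\end{proof}

\section{Detecting $\Pyt_0$-spaces among free topological groups}\label{s5}

Let $X$ be a $\Pyt_0$-space with a Pytkeev network $\{H_i\}_{i\in\w}$. For an open set $O\subset X$ and $k\in\w$ put
$$O^{(k)}=\bigcup\{H_i:i\le k,\ H_i\subset O\}.$$
These sets increase with $k$ and cover $O$. The next lemma adapts an argument from Banakh's proof of the function space theorem in \cite[\S2]{B}.

\begin{lemma}\label{l:pyt}
Let finite sets $S_a\subset X$ and numbers $k_a\in\w$, $a\in A$, be given, and suppose that $\{a:k_a\le k\}$ is finite for each $k$. For any open set $O$, point $x\in O$ and number $K\in\w$, there are $K'\ge K$ and an open neighborhood $O'\subset O$ of $x$ such that
$$S_a\cap O'\subset O^{(k_a)}\ \text{ if }k_a\ge K',\qquad S_a\cap O'\subset\{x\}\ \text{ if }k_a<K'.$$
\end{lemma}

\begin{proof}
The set $E=\bigcup_a(S_a\setminus O^{(k_a)})$ meets each $H_i\subset O$ within the finite set $\bigcup_{k_a<i}S_a$. So $E$ does not accumulate at $x$. Choose $K'\ge K$ with $x\in O^{(K')}$. Then choose $O'$ so that it contains no point of $E\cup\bigcup_{k_a<K'}S_a$ other than $x$.
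\end{proof}

\begin{theorem}\label{t:P0}
The free topological group over a $\Pyt_0$-space is a $\Pyt_0$-space.
\end{theorem}

\begin{proof}
Let $\PP$ be the countable family of finite unions of products $H_{i_1}^{\pm1}\cdots H_{i_l}^{\pm1}$, including the empty product $\{e\}$. By (F4) it suffices to show that $\PP$ is a Pytkeev network at $e$. Let $U$ be a neighborhood of $e$ and let $A\subset F(X)$ accumulate at $e$.

Take a countable cover tree $T$ from Lemma~\ref{l:small} for $U$ and $C=1$. Write $T$ as an increasing union of finite sets $\Theta_k$, $k\in\w$. Let $P_k$ be the set of elements represented by words having a $T$-parsing of price less than $1$ in which
$$t_\gamma\in\Theta_k\quad\text{and}\quad x_\gamma,y_\gamma\in O_{t_\gamma}^{(k)}\quad\text{for all arcs }\gamma.$$
Since $\Theta_k$ is finite, the price bounds the length of these words. So there are finitely many possibilities for the scheme, the exponents and the nodes, and hence $P_k\in\PP$. The sets $P_k$ increase, and $U(T)\subset\bigcup_kP_k\subset U$.

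Assume that $A\cap P_k$ is finite for all $k$. By Theorem~\ref{t:base} we may suppose that $A\subset(\bigcup_kP_k)\setminus P_0$. For $a\in A$ let $S_a$ be the support of its reduced word, and let $k_a$ be the largest $k$ with $a\notin P_k$. The sets $\{a:k_a\le k\}=A\cap P_{k+1}$ are finite, so Lemma~\ref{l:pyt} applies.

We construct a new cover tree $T'$, a map $s\mapsto\bar s$ from $T'$ to $T$, and numbers $K_s$. The root is mapped to the root and receives the number $0$. Suppose that $t\in T'$ has been constructed. For every immediate successor $r$ of $\bar t$ and every $x\in O_r$, create an immediate successor $s$ of $t$ with $\bar s=r$ and $m_s=m_r$. Apply Lemma~\ref{l:pyt} to $O_r$, $x$ and a number $K\ge K_t$ with $r\in\Theta_K$. Put $K_s=K'$ and $O_s=O'$.

By Theorem~\ref{t:base}, the reduced word of some $a\in A$ has a $T'$-parsing $(t_\gamma)$ of price less than $1$. Each arc $\gamma$ equals or encloses an arc $\beta$ whose ends are adjacent. Since the word is reduced, $x_\beta\ne y_\beta$. So $S_a\cap O_{t_\beta}$ has at least two points, and therefore $k_a\ge K_{t_\beta}\ge K_{t_\gamma}$. It follows that $\bar t_\gamma\in\Theta_{k_a}$ and $x_\gamma,y_\gamma\in O_{\bar t_\gamma}^{(k_a)}$. The nodes $\bar t_\gamma$ give a $T$-parsing of the same price. Hence $a\in P_{k_a}$, a contradiction.
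\end{proof}

\section{Free linear topological spaces}\label{s6}

We regard a vector $g=\sum_xg(x)\,x\in V(X)$ as a finitely supported measure, and write $g(C)=\sum_{x\in C}g(x)$ for $C\subset X$.

Let $\cc=(c_i)_{i\in\IN}$ be a sequence of gauges and $\varphi=(\varphi_i)_{i\in\IN}$ a sequence of arbitrary functions $X\to(0,1]$. Denote by $Z(\cc,\varphi)$ the set of all sums
\begin{equation}\label{e:lin}
\sum_{i=1}^l\bigl(\xi_i(u_i-v_i)+\eta_iu_i\bigr),\qquad|\xi_i|\le1,\quad c_i(u_i,v_i)\le2^{-i},\quad|\eta_i|\le2^{-i}\varphi_i(u_i),
\end{equation}
where $u_i,v_i\in X$ (compare \cite{BL}). Put $Z^*(\cc,\varphi)=Z(\cc^*,\varphi^*)$, where $c^*_i=2^i(c_{2i-1}+c_{2i})$ and $\varphi_i^*=2^{-i}\min\{\varphi_{2i-1},\varphi_{2i}\}$. Interleaving two sums, we get
\begin{equation}\label{e:mix}
Z^*(\cc,\varphi)+Z^*(\cc',\varphi')\subset Z(\min\{\cc,\cc'\},\max\{\varphi,\varphi'\}).
\end{equation}
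The sets $Z(\cc,\varphi)$ are balanced and absorbing, and they form a filter base. By \eqref{e:mix} they define a linear topology, for which the inclusion of $X$ is continuous. So they are neighborhoods of zero in $V(X)$.

The following lemma takes the place of Lemma~\ref{l:pic}.

\begin{lemma}\label{l:clust}
Suppose that $c_i\le c_{i+1}$ and $\varphi_i\ge\varphi_{i+1}$ for all $i$. Let $g\in Z(\cc,\varphi)$, and let $S\subset X$ be a linearly ordered finite set containing $\supp g$. Then
\begin{equation}\label{e:dec}
g=\sum_{n\in M}\bigl(\alpha_n(y_n-x_n)+\beta_nx_n\bigr)
\end{equation}
for a finite set $M\subset\IN$, and there are finite sets $Q_n\subset X$, $n\in M$, such that
\begin{itemize}
\item[(V1)] $x_n,y_n\in Q_n\cap S$, and $Q_n$ is the vertex set of a connected graph over whose edges the sum of $c_n$ is less than $1$;
\item[(V2)] $|\alpha_n|\le n+1$; if $\alpha_n\ne0$, then $x_n<y_n$ and $\alpha_n=g(C)$ for some $C\subset\{z\in S:z\ge y_n\}$; the points $y_n$ with $\alpha_n\ne0$ are distinct;
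\item[(V3)] $|\beta_n|\le\max_{Q_n}\varphi_n$; if $\beta_n\ne0$, then $\beta_n=g(Q_n)$; the sets $Q_n$ with $\beta_n\ne0$ are pairwise disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
Write $g$ as in \eqref{e:lin}. For $n\le l+1$ let $\Gamma_n$ be the graph on $X$ with edges $\{u_i,v_i\}$, $n\le i\le l$. Let $r_n$ send each point of $S$ to the first point of $S$ in its $\Gamma_n$-component, and extend $r_n$ linearly. Since $r_{l+1}$ is the identity,
$$g=r_1g+\sum_{n=1}^l(r_{n+1}g-r_ng).$$
Let $Q_n$ be the $\Gamma_n$-component of $u_n$, and put $M=\{n\le l:Q_n\cap S\ne\emptyset\}$. For $n\in M$ let $x_n$ be the first point of $Q_n\cap S$. The sum of $c_n$ over the edges of this component is at most $\sum_{i=n}^l2^{-i}<1$.

The maps $r_n$ and $r_{n+1}$ coincide unless $Q_n$ splits into two $\Gamma_{n+1}$-components that both meet $S$. In that case let $C$ be the component not containing $x_n$, let $y_n$ be the first point of $C\cap S$, and put $\alpha_n=g(C)=g(C\cap S)$. Then $r_{n+1}g-r_ng=\alpha_n(y_n-x_n)$. The vectors $u_i-v_i$ with $i>n$ give $C$ measure zero, so $|\alpha_n|\le n+1$. The point $y_n$ determines $n$ as the largest index with $r_ny_n\ne y_n$. For the other $n\in M$ put $\alpha_n=0$ and $y_n=x_n$.

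A $\Gamma_1$-component without edges has $g$-measure zero. Any other component equals $Q_n$, where $n$ is the least index of its edges, and its measure is $\sum\{\eta_i:i\ge n,\ u_i\in Q_n\}$. Put $\beta_n=g(Q_n)$ for the indices $n\in M$ that arise in this way, and $\beta_n=0$ otherwise. Then $r_1g=\sum_{n\in M}\beta_nx_n$, and (V3) holds.
\end{proof}

A {\em weighted sequence of covers} consists of open covers $(O_s)_{s\in T_n}$ of $X$, $n\in\IN$, with disjoint index sets $T_n$, together with numbers $\delta_s\in(0,1]$.

\begin{corollary}\label{c:lin}
Let a weighted sequence of covers of a paracompact space $X$ be given. Then every vector $g$ in some neighborhood of zero in $V(X)$ has a representation \eqref{e:dec} such that, for suitable $s_n\in T_n$,
$$x_n,y_n\in O_{s_n}\cap\supp g,\quad|\alpha_n|\le n+1,\quad|\beta_n|\le\delta_{s_n},\quad\beta_n\in\{g(C):C\subset X\}.$$
\end{corollary}

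\begin{proof}
We may assume that the covers are point-finite. Choose increasing continuous pseudometrics $c_n$ whose open unit balls refine the $n$th cover. Put $\varphi_n(z)=\min\{\delta_s:s\in T_1\cup\dots\cup T_n,\ z\in O_s\}$. For $g\in Z(\cc,\varphi)$ apply Lemma~\ref{l:clust} with $S=\supp g$, and choose $s_n\in T_n$ with $Q_n\subset O_{s_n}$.
\end{proof}

Let $X$ be paracompact, let $U_n$, $n\in\IN$, be balanced neighborhoods of zero in $V(X)$, and let $R\ge0$. By the continuity of the linear operations there is a weighted sequence of point-finite covers, with rational numbers $\delta_s$, such that
\begin{equation}\label{e:cov}
(n+1+R)(O_s-O_s)\subset U_n\quad\text{and}\quad\delta_sO_s\subset U_n\qquad(s\in T_n).
\end{equation}
If $X$ is Lindel\"of, the covers can be taken countable.

\begin{theorem}\label{t:VP0}
If $X$ is a $\Pyt_0$-space, then so is $V(X)$.
\end{theorem}

\begin{proof}
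We keep the notation of Section~\ref{s5}. Let $\PP$ consist of the finite unions of finite sums of sets $[-q,q](H_i-H_j)$ and $[-q,q]H_i$ with rational $q>0$, including the empty sum $\{0\}$. By (F4) it suffices to show that this countable family is a Pytkeev network at zero.

Let $U$ be a neighborhood of zero and let $A$ accumulate at zero. Choose balanced neighborhoods $U_n$ of zero with $\sum_{n\le l}(U_n+U_n)\subset U$ for all $l$. Take countable covers satisfying \eqref{e:cov} with $R=0$, and write $\bigcup_nT_n$ as an increasing union of finite sets $\Theta_k$. Let $P_k$ be the set of all sums $\sum_{n\in M}(\alpha_n(y_n-x_n)+\beta_nz_n)$ in which, for some $s_n\in T_n\cap\Theta_k$,
$$x_n,y_n,z_n\in O_{s_n}^{(k)},\quad|\alpha_n|\le n+1,\quad|\beta_n|\le\delta_{s_n}.$$
The sets $P_k$ increase, belong to $\PP$ and lie in $U$. Their union is a neighborhood of zero by Corollary~\ref{c:lin}.

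Assume that all the sets $A\cap P_k$ are finite. As before, we may suppose that $A\subset(\bigcup_kP_k)\setminus P_0$. For $a\in A$ put $S_a=\supp a$ and let $k_a$ be the largest $k$ with $a\notin P_k$. Let $T'_n=\{(r,x):r\in T_n,\ x\in O_r\}$. For $s=(r,x)\in T'_n$ apply Lemma~\ref{l:pyt} to $O_r$, $x$ and a number $K$ with $r\in\Theta_K$, and put $K_s=K'$ and $O_s=O'$. Choose a positive $\delta_s\le\delta_r$ smaller than each of the finitely many non-zero numbers $|a(C)|$ with $k_a<K_s$ and $C\subset X$.

Some $a\in A$ has a representation as in Corollary~\ref{c:lin} for this new weighted sequence. Delete its zero summands. For each remaining $n$ we have $x_n\ne y_n$ or $\beta_n\ne0$, and either condition forces $k_a\ge K_{s_n}$. Writing $s_n=(r,x)$, we get $r\in\Theta_{k_a}$, $x_n,y_n\in O_r^{(k_a)}$ and $|\beta_n|\le\delta_r$. Hence $a\in P_{k_a}$, a contradiction.
\end{proof}

\begin{theorem}\label{t:Vstrat}
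If $X$ is stratifiable, then so is $V(X)$.
\end{theorem}

\begin{proof}
We verify (F3), using $d$ and $\lambda_k$ from Section~\ref{s3}. For $j\in\IN$ and $h\in V(X)$ choose integers $L\ge N\ge j$ such that
\begin{itemize}
\item distinct points of $\supp h$ are at $d$-distance at least $1/N$;
\item every non-zero number $|h(C)|$, $C\subset X$, exceeds $1/N$;
\item $\lambda_N\le L$ on $\supp h$.
\end{itemize}
Put $G(j,h)=h+Z^*(Ld,1/L)$, where both sequences are constant.

Fix $p\in V(X)$ and a neighborhood $U$ of zero. Let $P=\supp p$ and $R=\sum_x|p(x)|$. Choose balanced neighborhoods $U_n$ of zero such that, for every $l$, the sum of $\sum_{n\le l}(U_n+U_n)$ and $2|P|$ further copies of $U_1$ lies in $U$. Take point-finite covers satisfying \eqref{e:cov}. Let $\rho_n$ and $\nu_n$ be given by Proposition~\ref{p:key} for the $n$th cover. Put
$$c_n=\rho_1+\dots+\rho_n,\qquad\varphi_n(z)=\min\{\delta_s,\,1/\nu_i(z):i\le n,\ s\in T_i,\ z\in O_s\},$$
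and choose $j$ with $1/j\le\varphi_1$ on $P$.

Suppose that $G(j,h)$ meets $p+Z^*(\cc,\varphi)$. We must show that $g=h-p\in U$. By \eqref{e:mix}, $g\in Z(\min\{\cc,Ld\},\max\{\varphi,1/L\})$. Apply Lemma~\ref{l:clust} with $S=\supp h\cup P$, ordered so that the points of $\supp h$ come first. By (V1), the set $Q_n$ is $(\rho_i,L)$-short for all $i\le n$. So Proposition~\ref{p:key} applies to it for each of the first $n$ covers. We record two observations.

(i) If $|\beta_n|>1/N$, then (V3) gives a point $z_n\in Q_n$ with $|\beta_n|\le\varphi_n(z_n)$. For all $i\le n$ it follows that $\nu_i(z_n)\le N$, and that $|\beta_n|\le\delta_s$ whenever $s\in T_i$ and $z_n\in O_s$.

(ii) If $Q_n$ meets $P$, then $R(y_n-x_n)\in U_1$ and $\beta_nx_n\in U_1$. Indeed, $\nu_1\le j\le N$ on $P$, so alternative (a) holds for the first cover. Thus some $O_s$, $s\in T_1$, contains $Q_n\cap S$, and also contains $z_n$ if $|\beta_n|>1/N$. Since $O_s$ meets $P$, we have $\delta_s\ge1/j\ge1/N$. Hence $|\beta_n|\le\delta_s$ in either case, and \eqref{e:cov} applies.

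Consider a term of \eqref{e:dec} with $\alpha_n\ne0$. If $y_n\in\supp h$, then $x_n$ is a different point of $\supp h$. So alternative (b) fails for the $n$th cover, one of its members contains $x_n$ and $y_n$, and $\alpha_n(y_n-x_n)\in U_n$. Otherwise $y_n\in P\setminus\supp h$, and $|\alpha_n|\le R$ by (V2). Then the term lies in $U_1$ by (ii). This happens for at most $|P|$ indices.

Consider a term with $\beta_n\ne0$. If $Q_n$ misses $P$, then $x_n\in\supp h$ and $|\beta_n|=|h(Q_n)|>1/N$. By (i), alternative (b) fails for the $n$th cover. So one of its members contains $x_n$ and $z_n$, and $\beta_nx_n\in U_n$. If $Q_n$ meets $P$, then the term lies in $U_1$ by (ii). By (V3), this happens for at most $|P|$ indices.

Adding all the terms, we get $g\in U$.
\end{proof}

The canonical homomorphism $A(X)\to L(X)$ is a topological embedding \cite{T}, \cite{U}, and it factors continuously through $V(X)$. So $A(X)$ embeds in $V(X)$. Together with (F1) and Theorems~\ref{t:strat}, \ref{t:P0}, \ref{t:VP0} and \ref{t:Vstrat}, this gives the final statement, which includes Sipacheva's theorem on $A(X)$.

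\begin{corollary}
Let $\mathcal C$ be the class of stratifiable spaces or the class of $\Pyt_0$-spaces. For a Tychonoff space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X\in\mathcal C$;
\item $F(X)\in\mathcal C$;
\item $A(X)\in\mathcal C$;
\item $V(X)\in\mathcal C$.
\end{enumerate}
\end{corollary}

\end{document}
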